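\documentclass[12pt, letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dbar}{\bar d}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Triviality of the higher homotopy groups of Gromov boundaries is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Epstein asked whether an algorithm can decide, from a finite presentation of a hyperbolic group $G$, if the homotopy group $\pi_n(\partial G)$ of its boundary is trivial. The answer is known to be positive for $n=0$ and negative for $n=1$. We show that it is negative for every $n\geq 2$. We also show that for each $m\geq 2$ no algorithm decides if $\partial G$ is the $m$-dimensional Menger compactum. The proof converts a finite simplicial complex into a hyperbolic group whose boundary has the same connectivity in a prescribed range of dimensions. The group acts on a piece of the Davis complex of a right-angled Coxeter group, cut out by a random periodic family of walls.
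\end{abstract}

\section{Introduction}

The \emph{Gromov boundary} $\partial G$ of a hyperbolic group $G$ is a compact metrizable space that is determined by any finite presentation of $G$. Epstein asked whether there is an algorithm that takes such a presentation and decides if $\pi_n(\partial G)$ is trivial; see \cite{Tselekidis}. For $n=0$ there is one, because the number of ends of a hyperbolic group is computable by a theorem of Gerasimov (see \cite{DahmaniGroves}). Very recently, Tselekidis showed that there is none for $n=1$, even among right-angled Coxeter groups \cite{Tselekidis}. His proof uses Dranishnikov's flag-no-square subdivision of $2$-complexes \cite{Dranishnikov} to obtain hyperbolicity. Such subdivisions also exist in dimension three \cite{PS}, but the $4$-sphere has no flag-no-square triangulation \cite{JS,PS}, so this method does not extend to all $n$.

Here we answer Epstein's question in all remaining degrees. Write $\mu^m$ for the $m$-dimensional universal Menger compactum, and recall that it is $(m-1)$-connected.

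\begin{mainthm}
Fix $n\geq 1$. There is no algorithm that, given a finite presentation of a hyperbolic group $G$, decides whether $\pi_n(\partial G)$ is trivial. This remains true if the input is promised to be a torsion-free hyperbolic group with path connected boundary of dimension $n+1$ for which either $\partial G\cong\mu^{n+1}$ or $\pi_n(\partial G)$ is nontrivial.
\end{mainthm}

\begin{cor}\label{cor:menger}
For each $m\geq 2$, there is no algorithm that decides from a finite presentation of a hyperbolic group whether its boundary is homeomorphic to $\mu^m$.
\end{cor}

Both statements come from the following effective way of passing from finite complexes to boundaries.

\begin{thm}\label{thm:realize}
There is an algorithm that takes a finite connected simplicial complex $K$ and an integer $m\geq 1$, and returns a finite presentation of a torsion-free hyperbolic group $G$ with the following properties.
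\begin{enumerate}
\item $\partial G$ is path connected and has dimension $m$.
\item $\pi_j(K)$ is a retract of $\pi_j(\partial G)$ for $1\leq j<m$.
\item If $K$ is $(m-1)$-connected, then $\partial G\cong\mu^m$.
\end{enumerate}
\end{thm}

The group $G$ acts on a CAT(0) cube complex. To control the boundary we want links in which small sets of vertices have many common neighbors. Such links are full of induced squares, so hyperbolicity cannot be read off from them, and we obtain it instead by a counting argument at a larger scale. The construction runs as follows.

\begin{enumerate}
\item Replace $K$ by an $m$-dimensional flag complex $\Lambda$ with highly connected links and the same homotopy groups below degree $m$. For this we blow up each vertex to a simplex, as in \cite{LMSSW,IMN}.

\item Build a large graph $\Delta$ mapping to $\Lambda$ in which small sets of vertices have many common neighbors, but which contains no complete bipartite graph $K_{t,t}$ for some fixed $t$. In the Davis complex of the right-angled Coxeter group $W_\Delta$, every flat grid then has a side that involves fewer than $t$ generators.

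\item Use a small finite quotient of $W_\Delta$ to choose a random periodic set of walls, and keep only the part $X$ of the Davis complex that can be reached by crossing these walls. Enough common neighbors survive in every link, but no long geodesic in few generators survives. Hence $X$ is hyperbolic.

\item Push maps out to infinity in $X$ to compare the topology of $\partial X$ with that of $\Lambda$.
\end{enumerate}

\begin{rmk}
The last step is a quantitative form of the link criterion for connectivity at infinity of Brady and Meier \cite{BradyMeier}, which rests on the Morse theory of \cite{BB}. Menger compacta are recognized through Bestvina's characterization \cite{Bestvina}, as they were by Dymara and Osajda for right-angled hyperbolic buildings, whose boundaries have dimension at most three \cite{DymaraOsajda}. The graph in the second step is a random algebraic construction in the spirit of \cite{Bukh}.
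\end{rmk}

\begin{rmk}
Our groups are subgroups of right-angled Coxeter groups, and they act cocompactly on convex subcomplexes of the Davis complex. We do not claim that the ambient Coxeter groups are hyperbolic, and we do not know whether the Main Theorem has an analogue for every $n$ within the class of hyperbolic Coxeter groups.
\end{rmk}

\section{Walls and Boundaries of Cube Complexes}

General references for this section are \cite{BH,Davis}. As usual, $(-1)$-connected means nonempty, and every space is $k$-connected for $k\leq -2$.

\subsection{Convex Subcomplexes of Davis Complexes}\label{sec:davis}

Let $\Delta$ be a finite simplicial graph. We use the same letter for its flag complex. The right-angled Coxeter group $W=W_\Delta$ is generated by the vertices of $\Delta$, which are involutions, and two generators commute when they are adjacent. The Davis complex $\Sigma$ is a CAT(0) cube complex whose $1$-skeleton is the Cayley graph of $W$ and whose vertex links are copies of $\Delta$. We identify the wall dual to the edge $\{w,wa\}$ with the reflection $waw^{-1}$, and we call $a$ its \emph{type}. The type is well defined, as one sees in the abelianization of $W$.

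\begin{defn}
For a set $\cR$ of walls, let $\Sigma(\cR)$ be the full subcomplex of $\Sigma$ spanned by those $w\in W$ for which every wall separating $w$ from $1$ belongs to $\cR$.
\end{defn}

This is an intersection of combinatorial half-spaces, so it is convex. Equivalently, it is the component of $1$ in the union of all cubes whose walls lie in $\cR$. The link of a vertex $w$ in $\Sigma(\cR)$ is the full subcomplex of $\Delta$ on the set $\{a: waw^{-1}\in\cR\}$.

Call the word length $|w|$ the \emph{height} of $w$. Each cube has a unique lowest vertex. The \emph{ascending link} of $w$ in $\Sigma(\cR)$ is the part of its link coming from the cubes whose lowest vertex is $w$. The generators $a$ with $|wa|<|w|$ span a simplex of $\Delta$, possibly empty, and the ascending link is the full subcomplex obtained from the link by deleting the vertices of this simplex.

We use the following criterion for hyperbolicity.

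\begin{thm}[\cite{CDEHV}; see also \cite{Hagen}]\label{thm:grid}
A finite-dimensional CAT(0) cube complex is hyperbolic if, for some $s$, its $1$-skeleton contains no isometrically embedded copy of the $s\times s$ square grid.
\end{thm}

\subsection{Pushing Maps to the Boundary}\label{sec:push}

Suppose that $X=\Sigma(\cR)$ is hyperbolic, and let $d$ be its CAT(0) metric. For $\xi\in\partial X$, let $\gamma_\xi$ be the geodesic ray from $1$ to $\xi$. Let $\dbar$ be the length metric on $X$ with density $e^{-\epsilon d(1,x)}$. For small $\epsilon>0$, which we fix, the completion of $(X,\dbar)$ is the usual compactification $X\cup\partial X$; see \cite[Ch.\ 4]{BHK}. Directly from the definition,
\begin{equation}\label{eqn:metric}
\dbar(x,y)\leq De^{\epsilon D}e^{-\epsilon d(1,x)}\ \text{ if } d(x,y)\leq D,
\qquad\text{and}\qquad
\dbar(\gamma_\xi(r),\xi)\leq \epsilon^{-1}e^{-\epsilon r}.
\end{equation}
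If $\cR'\subseteq\cR$, then $Y=\Sigma(\cR')$ is convex in $X$, and $\partial Y$ is the set of $\xi\in\partial X$ for which $\gamma_\xi$ lies in $Y$.

\begin{lem}\label{lem:push}
There is a function $\eta$, depending only on $X$ and satisfying $\eta(r)\to0$ as $r\to\infty$, with the following property. Suppose that $\cR'\subseteq\cR$ and that all ascending links of $Y=\Sigma(\cR')$ are $(k-1)$-connected, where $k\geq0$. Then for every continuous map $F\colon P\to Y$ from a locally finite simplicial complex of dimension at most $k$, there is a continuous map $F^\infty\colon P\to\partial Y$ with
\[ \dbar\bigl(F(p),F^\infty(p)\bigr)\leq\eta\bigl(d(1,F(p))\bigr)\quad\text{for all }p\in P. \]
\end{lem}

\begin{proof}
Let $Y_r$ be the full subcomplex of $Y$ on the vertices of height at least $r$. For a vertex $w$ of height $r$, let $C_w$ be the union of the cubes of $Y$ with lowest vertex $w$, and let $B_w=C_w\cap Y_{r+1}$. Then $B_w$ is homeomorphic to the ascending link of $w$, so its $k$-skeleton $B_w^{(k)}$ is $(k-1)$-connected. The identity of $B_w^{(k)}$ therefore extends to a map $C_w^{(k)}\to B_w^{(k)}$. Each cube of $Y_r$ that is not in $Y_{r+1}$ has exactly one vertex of height $r$, so these maps combine to a retraction
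\[ \rho_r\colon Y_r^{(k)}\longrightarrow Y_{r+1}^{(k)}. \]
It moves points a $d$-distance of at most $2\sqrt{\dim X}$. The word metric and $d$ are quasi-isometric, so by \eqref{eqn:metric} there are constants $A,\delta>0$, depending only on $X$, such that $\rho_r$ moves points a $\dbar$-distance of at most $Ae^{-\delta r}$. Hence the maps $\rho_r\circ\cdots\circ\rho_0$ converge uniformly to a continuous map $\rho\colon Y^{(k)}\to\partial Y$. If $y\in Y_h^{(k)}$, then $\rho_r$ fixes $y$ for $r<h$, and so
\[ \dbar(y,\rho(y))\leq\sum_{r\geq h}Ae^{-\delta r}. \]
Here $h$ can be taken to be at least $d(1,y)-\sqrt{\dim X}$.

Now subdivide $P$ so that the image of each simplex has $d$-diameter at most $1$. By cellular approximation there is a map $F'\colon P\to Y^{(k)}$ that sends each simplex $\sigma$ into the smallest subcomplex containing $F(\sigma)$. Thus $d(F(p),F'(p))\leq1+\sqrt{\dim X}$ for all $p$. By \eqref{eqn:metric} and the estimate above, $F^\infty=\rho\circ F'$ has the required property.
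\end{proof}

Recall that a space is $LC^{k-1}$ if every neighborhood $U$ of every point contains a neighborhood $U'$ of that point such that all maps $S^j\to U'$ with $j<k$ are null-homotopic in $U$.

\begin{cor}\label{cor:connected}
If all ascending links of $Y=\Sigma(\cR')$ are $(k-1)$-connected, where $k\geq0$, then $\partial Y$ is $(k-1)$-connected and $LC^{k-1}$.
\end{cor}

\begin{proof}
Lemma \ref{lem:push} applied to a point shows that $\partial Y$ is nonempty. Let $f\colon S^j\to\partial Y$ with $0\leq j<k$. The rays $\gamma_{f(x)}$ extend $f$ to a map $F\colon D^{j+1}\to Y\cup\partial Y$ that sends the open disk into $Y$. Apply Lemma \ref{lem:push} to the open disk. Since $d(1,F(p))\to\infty$ as $p$ approaches $S^j$, the maps $F^\infty$ and $f$ together form a continuous map $D^{j+1}\to\partial Y$.

For the local statement, fix $\xi\in\partial Y$ and suppose that $f$ takes values in the neighborhood
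\[ U_r=\{\zeta\in\partial Y: d(\gamma_\zeta(r),\gamma_\xi(r))<1\} \]
of $\xi$. This time build $F$ from the geodesic segments joining $\gamma_\xi(r)$ to $\gamma_{f(x)}(r)$, followed by the rays $\gamma_{f(x)}|_{[r,\infty)}$. Its image stays at $d$-distance at least $r-1$ from $1$, and by \eqref{eqn:metric} it lies within $\dbar$-distance $O(e^{-\epsilon r})$ of $\xi$. So the null-homotopy $F^\infty$ lies in any prescribed neighborhood of $\xi$ once $r$ is large.
\end{proof}

\section{Sets of walls that control the boundary}

In this section $\Lambda$ is a finite flag complex and $c\geq0$ is an integer.

\subsection{Saturated complexes}

A \emph{graph over $\Lambda$} is a finite simplicial graph $\Delta$ with a map $\lambda\colon V(\Delta)\to V(\Lambda)$ that sends adjacent vertices to distinct adjacent vertices. We call $\lambda(a)$ the \emph{label} of $a$. The map $\lambda$ extends to a simplicial map $\Delta\to\Lambda$ that is injective on each simplex.

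\begin{defn}
A \emph{$c$-request} is a pair $(u,A)$, where $u\in V(\Lambda)$ and $A$ is a set of at most $c$ vertices of $\Delta$ whose labels are all adjacent to $u$. A vertex of $\Delta$ \emph{answers} the request if it has label $u$ and is adjacent to every vertex of $A$. A full subcomplex $L\subseteq\Delta$ is \emph{$c$-saturated} if every $c$-request $(u,A)$ with $A\subseteq L$ is answered by a vertex of $L$.
\end{defn}

For a simplex $\tau$ of $\Lambda$, write $L_\tau$ for the full subcomplex of $L$ on the vertices with labels in $\tau$. The next lemma is a multipartite version of a nerve argument familiar from the study of random clique complexes \cite{Kahle}. We use the nerve theorem in the form \cite[Thm.\ 10.6]{Bjorner}: if a complex is covered by subcomplexes whose nonempty $i$-fold intersections are $(k-i+1)$-connected for all $i\geq 1$, then it is $k$-connected if and only if the nerve is.

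\begin{lem}\label{lem:fiber}
If $L$ is $c$-saturated, $\tau$ is a $j$-simplex of $\Lambda$, and $c\geq(j+1)^2$, then $L_\tau$ is $(j-1)$-connected.
\end{lem}

\begin{proof}
We may assume that $\Lambda=\tau$, and we induct on $j$. For $j=0$ the request with $A=\emptyset$ shows that $L$ is nonempty. Let $j\geq1$ and fix a vertex $u$ of $\tau$. By saturation, the closed stars of the vertices with label $u$ cover $L$. Each star is contractible. For $2\leq i\leq j+1$, an intersection of $i$ of these stars is the full subcomplex on the common neighbors of their centers. Over the face of $\tau$ opposite $u$ this subcomplex is $(c-i)$-saturated, and $c-i\geq j^2$. So it is $(j-2)$-connected by induction, and in particular nonempty. The nerve thus contains every possible simplex of dimension at most $j$, so it is $(j-1)$-connected. The nerve theorem with $k=j-1$ finishes the proof.
\end{proof}

\begin{defn}
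A simplicial complex is \emph{locally $m$-spherical} if it has dimension $m$ and the link of each $j$-simplex, $j\geq0$, is $(m-j-2)$-connected.
\end{defn}

\begin{lem}\label{lem:wedge}
Suppose that $\Lambda$ is connected and locally $m$-spherical, and that $L$ is $(m+1)^2$-saturated. Then $L$ is homotopy equivalent to the wedge of $\Lambda$ with an $(m-1)$-connected complex.
\end{lem}

\begin{proof}
We apply the fiber theorem of Bj\"orner, Wachs, and Welker \cite[Thm.\ 1.1]{BWW}. It states that if $f\colon P\to Q$ is a map of finite posets, $Q$ is connected, and each $f^{-1}(Q_{\leq y})$ is $\dim f^{-1}(Q_{<y})$-connected, then $P\simeq Q\vee\bigvee_{y}f^{-1}(Q_{\leq y})*Q_{>y}$. For the map of face posets induced by $\lambda\colon L\to\Lambda$, the hypothesis is Lemma \ref{lem:fiber}, and we obtain
\[ L\simeq\Lambda\vee\bigvee_{\tau}L_\tau*\lk(\tau,\Lambda). \]
For a $j$-simplex $\tau$, the summand is the join of a $(j-1)$-connected complex and an $(m-j-2)$-connected complex, so it is $(m-1)$-connected.
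\end{proof}

\subsection{Identifying the boundary}

\begin{defn}\label{def:ample}
Let $\Delta$ be a graph over $\Lambda$ with a partition $V(\Delta)=V_1\sqcup V_2\sqcup V_3\sqcup V_4$. A set $\cR$ of walls of $\Sigma$ is \emph{$c$-ample} if, for all $w\in W$ and $i\in\{1,2,3,4\}$, every $c$-request is answered by some $b\in V_i$ with $wbw^{-1}\in\cR$.
\end{defn}

\begin{lem}\label{lem:ascending}
Let $\cR$ be $c$-ample, and let $i\neq i'$. If $\cR'\subseteq\cR$ contains every wall of $\cR$ whose type lies in $V_i\cup V_{i'}$, then all ascending links of $\Sigma(\cR')$ are $c$-saturated.
\end{lem}

\begin{proof}
Every $c$-request has two answers in the link of any given vertex. They have the same label, so at most one of them lies in the simplex that is deleted to form the ascending link.
\end{proof}

A compact metric space has the \emph{disjoint $m$-cells property} if any two maps into it from $[0,1]^m$ can be uniformly approximated by maps with disjoint images.

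\begin{thm}[Bestvina \cite{Bestvina}]\label{thm:bestvina}
A compact metric space is homeomorphic to $\mu^m$ if and only if it is $m$-dimensional, $(m-1)$-connected, and $LC^{m-1}$, and it has the disjoint $m$-cells property.
\end{thm}

\begin{prop}\label{prop:boundary}
Suppose that $\Lambda$ is connected and locally $m$-spherical with $m\geq1$, that $\cR$ is $(m+1)^2$-ample, and that $X=\Sigma(\cR)$ is hyperbolic. Then:
\begin{enumerate}
\item $\partial X$ is path connected;
\item there are maps $\iota\colon\Lambda\to\partial X$ and $\pi\colon\partial X\to\Lambda$ with $\pi\circ\iota$ homotopic to the identity;
\item if $\Lambda$ is $(m-1)$-connected, then $\partial X$ is $(m-1)$-connected and $LC^{m-1}$, and it has the disjoint $m$-cells property.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:ascending} and \ref{lem:wedge}, the ascending links of $X$ are connected, and they are $(m-1)$-connected if $\Lambda$ is. Corollary \ref{cor:connected} then gives (1) and the first two assertions of (3).

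For (2), send $\xi\in\partial X$ to the initial direction of $\gamma_\xi$, which is a point of $\lk(1,X)\subseteq\Delta$, and then apply $\lambda$. This defines a continuous map $\pi$. For a simplex $\tau$ of $\Lambda$, let $X_\tau=\Sigma(\cR_\tau)$, where $\cR_\tau$ consists of the walls in $\cR$ whose type has its label in $\tau$. Then $\pi(\partial X_\tau)\subseteq\tau$, and $\partial X_\sigma\subseteq\partial X_\tau$ whenever $\sigma\subseteq\tau$. The ascending link of a vertex in $X_\tau$ is $L_\tau$, where $L$ is its ascending link in $X$. By Lemma \ref{lem:fiber} and Corollary \ref{cor:connected}, the space $\partial X_\tau$ is $(\dim\tau-1)$-connected. We can therefore define $\iota$ one skeleton at a time so that $\iota(\tau)\subseteq\partial X_\tau$ for every $\tau$. The composition $\pi\circ\iota$ sends each simplex into itself, so it is homotopic to the identity.

It remains to check the disjoint $m$-cells property in (3). Let $f',f''\colon[0,1]^m\to\partial X$ be given, and let $r>0$. Choose a finite set $\mathcal F\subseteq\cR$ such that $\Sigma(\mathcal F)$ contains the closed ball of radius $r$ about $1$ in $X$. Let $\cR'$ and $\cR''$ be the sets of walls in $\cR$ with types in $V_1\cup V_2$ and in $V_3\cup V_4$, respectively, and put
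\[ Y'=\Sigma(\mathcal F\cup\cR'),\qquad Y''=\Sigma(\mathcal F\cup\cR''). \]
Their intersection is the finite complex $\Sigma(\mathcal F)$, which contains no ray. Hence $\partial Y'$ and $\partial Y''$ are disjoint. The ascending links of $Y'$ and $Y''$ are $(m-1)$-connected by Lemmas \ref{lem:ascending} and \ref{lem:wedge}. Applying Lemma \ref{lem:push} with $k=m$ to the map $p\mapsto\gamma_{f'(p)}(r)\in Y'$ gives a map into $\partial Y'$ that is within $\epsilon^{-1}e^{-\epsilon r}+\eta(r)$ of $f'$. In the same way $f''$ is approximated by a map into $\partial Y''$. The error tends to zero as $r\to\infty$.
\end{proof}

\section{Proof of the Main Theorem}

We need ample sets of walls that are periodic and cut out hyperbolic complexes. They are supplied by the following proposition, whose proof occupies Section \ref{sec:random}.

\begin{prop}\label{prop:exist}
There is an algorithm that takes a nonempty finite flag complex $\Lambda$ and an integer $c\geq1$, and returns a graph $\Delta$ over $\Lambda$, a partition of $V(\Delta)$ into four sets, a homomorphism $\phi\colon W_\Delta\to H$ to a finite group, and a subset $S\subseteq H$, such that the set $\cR$ of walls lying in $\phi^{-1}(S)$ is $c$-ample and $\Sigma(\cR)$ is hyperbolic.
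\end{prop}

Granting this, the argument has three steps.

\medskip
\noindent\textbf{Step 1:} Make the input complex flag and locally spherical.

\medskip
\noindent\textbf{Step 2:} Extract a group from Proposition \ref{prop:exist} and deduce Theorem \ref{thm:realize}.

\medskip
\noindent\textbf{Step 3:} Apply Theorem \ref{thm:realize} to complexes that encode an undecidable problem.

\medskip

For the first step we blow up vertices to simplices. This operation is part of the $\alpha$-thickening of Lafont, Minemyer, Sorcar, Stover, and Wells \cite{LMSSW}, and it is called an enlargement in \cite{IMN}.

\begin{lem}\label{lem:thicken}
From a finite connected simplicial complex $K$ and an integer $m\geq1$, one can compute a finite, connected, locally $m$-spherical flag complex $\Lambda$ with $\pi_j(\Lambda)\cong\pi_j(K)$ for $j<m$ and $H_m(\Lambda;\mathbb Q)\neq0$.
\end{lem}

\begin{proof}
Let $K^+$ have vertex set $V(K)\times\{0,\dots,m+1\}$, where a set of vertices spans a simplex if its projection to $V(K)$ does. The projection $K^+\to K$ is a homotopy equivalence. Let $K'$ be the $m$-skeleton of $K^+$. It has the same homotopy groups as $K$ below degree $m$. It contains the boundary of an $(m+1)$-simplex, so $H_m(K';\mathbb Q)\neq0$.

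A $j$-simplex $\tau$ with $0\leq j<m$ omits some vertex of a fiber that it meets, and that vertex is a cone point of $\lk(\tau,K^+)$. The link of $\tau$ in $K'$ is the $(m-j-1)$-skeleton of this cone, so it is $(m-j-2)$-connected. Thus $K'$ is locally $m$-spherical.

Let $\Lambda$ be the barycentric subdivision of $K'$, which is flag. The link of a chain $\tau_0\subset\cdots\subset\tau_j$ is homeomorphic to the join of $\lk(\tau_j,K')$ with a sphere of dimension $\dim\tau_j-j-1$, so it is $(m-j-2)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Take $\Lambda$ from Lemma \ref{lem:thicken} and apply Proposition \ref{prop:exist} with $c=(m+1)^2$. Put $X=\Sigma(\cR)$. The group $W_0=\ker\phi\cap[W,W]$ is torsion-free and has finite index in $W$, and it preserves $\cR$. So it acts freely on the union $Z$ of all cubes whose walls lie in $\cR$. The quotient $Z/W_0$ is a finite cube complex that can be computed from $\Delta$, $\phi$, and $S$. Since $X$ is a component of $Z$, it is the universal cover of the component of $Z/W_0$ containing the image of $1$. We output a presentation of the fundamental group $G$ of this component. Then $G$ is torsion-free and hyperbolic, and $\partial G=\partial X$.

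By Proposition \ref{prop:boundary}, $\partial G$ is path connected and has $\Lambda$ as a homotopy retract. This gives (2). It also shows that the rational \v Cech cohomology of $\partial G$ is nonzero in degree $m$, so $\dim\partial G\geq m$. On the other hand $\dim X\leq m+1$, and $\dim\partial G=\operatorname{cd}G-1$ for torsion-free hyperbolic groups by Bestvina and Mess \cite{BM}. This proves (1). Finally, (3) follows from Proposition \ref{prop:boundary}(3) and Theorem \ref{thm:bestvina}.
\end{proof}

For the third step we use Novikov's theorem that no algorithm decides whether a triangulated closed $5$-manifold with the integral homology of $S^5$ is simply connected \cite[\S10]{VKF}; see also \cite{ChernavskyLeksine}. Removing an open $5$-simplex, we see that no algorithm decides whether a finite acyclic simplicial complex is simply connected. A standard construction moves this dichotomy into degree $n$.

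\begin{lem}\label{lem:encode}
Fix $n\geq1$. From a finite acyclic simplicial complex $Y$ one can compute a finite connected simplicial complex $K$ that is contractible if $Y$ is simply connected, and has nontrivial $\pi_n$ otherwise.
\end{lem}

\begin{proof}
For $n=1$ take $K=Y$. For $n\geq2$, choose edge loops representing generators $g_1,\dots,g_k$ of $Q=\pi_1(Y)$. Wedge $n$-spheres $S_1,\dots,S_k$ onto $Y$, and attach an $(n+1)$-cell along $2[S_i]-g_i\cdot[S_i]$ for each $i$. These classes are represented by explicit simplicial maps, so the resulting complex $K$ can be triangulated algorithmically. It is acyclic and has fundamental group $Q$, so it is contractible if $Q$ is trivial.

In general, collapsing the spheres extends to a retraction $K\to Y$, so $\pi_n(K)$ surjects onto $\pi_n(K,Y)$. The relative Hurewicz theorem, applied in the universal cover, gives
\[ \pi_n(K,Y)\cong\bigoplus_{i=1}^k\Z Q\otimes_{\Z\langle g_i\rangle}\bigl(\Z\langle g_i\rangle/(2-g_i)\bigr). \]
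The module $\Z\langle g_i\rangle/(2-g_i)$ is $\Z[1/2]$ if $g_i$ has infinite order, and it is $\Z/(2^e-1)$ if $g_i$ has order $e$. It is therefore nonzero when $g_i\neq1$. Since $\Z Q$ is free over $\Z\langle g_i\rangle$, we conclude that $\pi_n(K)\neq0$ when $Q$ is nontrivial.
\end{proof}

\begin{proof}[Proof of the Main Theorem and Corollary \ref{cor:menger}]
Given a finite acyclic complex $Y$, compute $K$ by Lemma \ref{lem:encode}, and then compute $G$ by Theorem \ref{thm:realize} with $m=n+1$. If $Y$ is simply connected, then $\partial G\cong\mu^{n+1}$, so $\pi_n(\partial G)$ is trivial. If it is not, then $\pi_n(\partial G)$ retracts onto the nontrivial group $\pi_n(K)$, and in particular $\partial G\not\cong\mu^{n+1}$. An algorithm for either problem would therefore decide whether $Y$ is simply connected.
\end{proof}

\section{Constructing ample sets of walls}\label{sec:random}

We now prove Proposition \ref{prop:exist}. Fix $\Lambda$ and $c$, and define
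\[ t=2c+7,\qquad \ell=t(c+5),\qquad r=\ell+|V(\Lambda)|, \]
\[ C=t(c+4)(rt)^2,\qquad s=C+t(c+3)+1. \]
The only remaining parameter is a prime $q$, which will be large compared with these constants. The essential feature of the construction is that our finite group has order at most $q^C$, with an exponent $C$ that does not depend on the length $s$ of the geodesics we need to control.

\subsection{The graph and a small quotient of its Coxeter group}

Let
\[ V=V(\Lambda)\times\{1,2,3,4\}\times\{1,\dots,q^{c+2}\}. \]
The first coordinate defines the label $\lambda$, and the second defines the partition into $V_1,\dots,V_4$. For large $q$ we have $|V|\leq q^{c+3}$. Given vectors $v_a\in\F_q^\ell$ for $a\in V$, define a graph $\Delta$ over $\Lambda$ by joining $a$ and $b$ when their labels are adjacent and $v_a\cdot v_b=0$ for the standard dot product.

\begin{lem}\label{lem:graph}
For large $q$, the vectors can be chosen so that:
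\begin{enumerate}
\item $\Delta$ has no subgraph isomorphic to $K_{t,t}$;
\item every $c$-request has at least $q^2/2$ answers in each $V_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the vectors independently and uniformly at random. Any given $t$ of them are linearly dependent with probability at most $q^{t-\ell}$. So the probability that some $t$ of them are dependent is at most $q^{t(c+3)}q^{t-\ell}=q^{-t}$. For disjoint $t$-element sets $A,B\subseteq V$, the probability that the vectors of $A$ are independent and orthogonal to all vectors of $B$ is at most $q^{-t^2}$. There are at most $q^{2t(c+3)}=q^{t^2-t}$ such pairs. Hence (1) fails with probability at most $2q^{-t}$.

Fix a $c$-request $(u,A)$ and an index $i$, and condition on the vectors of $A$. No vertex of $A$ has label $u$. Each of the $q^{c+2}$ vertices of $V_i$ with label $u$ answers the request with probability at least $q^{-c}$, independently of the others. By Chernoff's bound, fewer than $q^2/2$ do so with probability at most $e^{-q^2/8}$. The number of requests is bounded by a polynomial in $q$, so (2) also holds with probability tending to $1$.
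\end{proof}

Fix such a graph, and let $W=W_\Delta$. Call an element of $W$ \emph{short} if it is represented by a word of length at most $4s$ in which at most $t$ distinct generators occur.

\begin{lem}\label{lem:quotient}
For large $q$, there is a homomorphism $\phi\colon W\to H$ to a group of order at most $q^C$ whose kernel contains no nontrivial short element.
\end{lem}

\begin{proof}
Let $E$ be the field with $q^{t(c+4)}$ elements, and choose $\theta\in E\setminus\F_q$. For vertices $u,u'$ of $\Lambda$, put $\nu(u,u')=0$ if they are adjacent, and $\nu(u,u')=1$ if they are equal or nonadjacent. The symmetric matrix
\[ M_{ab}=v_a\cdot v_b+\theta\,\nu(\lambda(a),\lambda(b)) \]
has rank at most $r$ over $E$. Moreover $M_{ab}=0$ if and only if $a$ and $b$ are adjacent in $\Delta$, and in particular $M_{aa}\neq0$. Write $M_{ab}=\psi_a(y_b)$ with vectors $y_b\in E^r$ and linear forms $\psi_a$ on $E^r$. Each $y_b$ is nonzero.

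Choose distinct scalars $z_b\in E$ for $b\in V$, and set
\[ x_b=(1,z_b,\dots,z_b^{t-1})\in E^t,\qquad e_b=y_b\otimes x_b\in E^r\otimes E^t. \]
Any $t$ of the $x_b$ are linearly independent, and hence so are any $t$ of the $e_b$. For each $a\in V$, let $f_a$ be a linear form on $E^t$ with $f_a(x_a)=2/M_{aa}$. Put $\alpha_a=\psi_a\otimes f_a$ and
\[ T_a(x)=x-\alpha_a(x)\,e_a. \]
We have $\alpha_a(e_b)=M_{ab}f_a(x_b)$. Thus $\alpha_a(e_a)=2$, which makes $T_a$ an involution. If $a$ and $b$ are adjacent then $\alpha_a(e_b)=\alpha_b(e_a)=0$, which makes $T_a$ and $T_b$ commute. Every choice of the forms $f_a$ therefore defines a homomorphism $\phi\colon W\to H=\mathrm{GL}_{rt}(E)$, and $|H|\leq q^C$.

Choose the $f_a$ independently and uniformly from the affine hyperplanes defined by $f_a(x_a)=2/M_{aa}$. Let $w\neq1$ be short, written in generators from a $t$-element set $A$. The entries of $\phi(w)-I$ are polynomials of degree at most $4s$ in affine coordinates on these hyperplanes. We claim that they are not all the zero polynomial. As the $x_b$ with $b\in A$ are independent, there is a choice of the forms for which $\alpha_a(e_b)=-2$ for all distinct nonadjacent $a,b\in A$. For that choice, the subgroup $W_A$ generated by $A$ acts on the span of $\{e_b:b\in A\}$ by the reduction modulo $q$ of its standard geometric representation. That representation is defined over $\Z$ and is faithful by Tits' theorem (see \cite[App.\ D]{Davis}). There are finitely many graphs on $t$ vertices and finitely many words of length at most $4s$ in their vertices. So $w$ acts nontrivially once $q$ exceeds a bound depending only on $s$ and $t$, which proves the claim.

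By the Schwartz--Zippel lemma, $\phi(w)=I$ with probability at most $4s/|E|$. There are at most $|V|^t(t+1)^{4s}$ short elements. The probability that $\phi$ kills a nontrivial one is therefore at most $4s(t+1)^{4s}q^{-t}$, which is less than $1$ for large $q$.
\end{proof}

\subsection{Choosing the walls}

For a subset $S\subseteq H$, let $\cR(S)$ be the set of walls lying in $\phi^{-1}(S)$.

\begin{lem}\label{lem:percolate}
For large $q$, there is a subset $S\subseteq H$ such that:
\begin{enumerate}
\item $\cR(S)$ is $c$-ample;
\item every geodesic edge path of length $s$ in $\Sigma$ that involves at most $t$ distinct generators crosses a wall outside $\cR(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put each element of $H$ into $S$ independently with probability $1/q$.

The condition in Definition \ref{def:ample} depends on $w$ only through $h=\phi(w)$. Fix $h\in H$, a $c$-request, and an index $i$. By Lemma \ref{lem:graph} the request has at least $q^2/2$ answers $b\in V_i$. The elements $h\phi(b)h^{-1}$ are distinct by Lemma \ref{lem:quotient}, so the probability that none of them lies in $S$ is at most $(1-1/q)^{q^2/2}\leq e^{-q/2}$. The number of choices of $h$, the request, and $i$ is bounded by a polynomial in $q$. Hence (1) holds with probability tending to $1$.

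A geodesic as in (2) starts at some $w\in W$ and spells a reduced word $a_1\cdots a_s$. It crosses the walls $w\omega_jw^{-1}$, where
\[ \omega_j=a_1\cdots a_{j-1}\,a_j\,a_{j-1}\cdots a_1. \]
The $\omega_j$ are distinct because the word is reduced, and each product $\omega_j\omega_{j'}$ is short. By Lemma \ref{lem:quotient}, the $s$ elements $h\phi(\omega_j)h^{-1}$ with $h=\phi(w)$ are distinct, so they all lie in $S$ with probability $q^{-s}$. There are at most $q^C$ choices of $h$ and at most $|V|^tt^s$ choices of the word. Thus (2) fails with probability at most
\[ q^{C}\,q^{t(c+3)}\,t^s\,q^{-s}=t^s/q, \]
which tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We first show that Lemma \ref{lem:graph}(1) and Lemma \ref{lem:percolate}(2) force $X=\Sigma(\cR(S))$ to be hyperbolic. Suppose that the $1$-skeleton of $X$ contains an isometrically embedded $s\times s$ grid. Its bottom and left sides are geodesics in $X$, and hence in $\Sigma$, and they cross only walls of $\cR(S)$. So each of these sides involves more than $t$ distinct generators. Every $4$-cycle of the grid bounds a square of $\Sigma$. In a square, opposite edges carry the same generator and the two generators are adjacent in $\Delta$. It follows that each generator on the bottom side is adjacent to each generator on the left side. This gives a copy of $K_{t,t}$ in $\Delta$, a contradiction. Theorem \ref{thm:grid} now shows that $X$ is hyperbolic.

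Finally, consider tuples consisting of a graph $\Delta$ over $\Lambda$, a partition of its vertices into four sets, a homomorphism $\phi\colon W_\Delta\to H$ to a finite group, and a subset $S\subseteq H$. For such a tuple, Lemma \ref{lem:graph}(1) and both conclusions of Lemma \ref{lem:percolate} are finite conditions. Indeed, they involve elements $w\in W_\Delta$ only through $\phi(w)$, and it is decidable whether a word in a right-angled Coxeter group is reduced. The algorithm enumerates all tuples and returns the first one that satisfies these conditions. The three lemmas of this section show that it halts.
\end{proof}

\end{document}
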